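\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bdel}{\boldsymbol{\delta}}
\newcommand{\ur}{\mathrm{ur}}
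\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Selmer moments of elliptic curves with a point of order two or three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koymans and Smith conjectured that the moments of $\ell$-Selmer groups in a family of elliptic curves are dictated by Tamagawa ratios, and they proved this when the $\ell$-torsion does not vary. We prove it for the family of all curves with a rational point of order $\ell\in\{2,3\}$, where the $\ell$-torsion does vary. For $\ell=3$ the average size of the Selmer group has order $(\log H)^{1/3}$. For $\ell=2$ the Selmer rank is distributed as the positive part of a Gaussian, and all exponential moments of the Mordell--Weil rank are bounded.
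\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How large is the $\ell$-Selmer group of a random elliptic curve over $\Q$ that has a rational point of order $\ell$? For $\ell\in\{2,3\}$ these curves are
\[
E_{a,b}:\ y^2=x^3+ax^2+bx\quad(\ell=2),\qquad\qquad E_{a,b}:\ y^2+axy+by=x^3\quad(\ell=3),
\]
and $(0,0)$ generates a subgroup $T$ of order $\ell$. Put $m:=a^\ell-\ell^\ell b$, so that the discriminant is $16b^2m$ or $b^3m$. We write $\E_H$ and $\PP_H$ for the average and the proportion over
\[
\mathcal F(H):=\{(a,b)\in\Z^2:\ \max\{|a|^\ell,|b|\}\leq H,\ bm\neq0\}.
\]
Let $\phi:E\to E'$ be the isogeny with kernel $T$. By Cassels~\cite{Ca}, the \emph{Tamagawa ratio}
\[
\tau(E):=\frac{\#\Sel_\phi(E)}{\#\Sel_{\hat\phi}(E')}
\]
is a product of local factors, and the exact sequence
\begin{equation}\label{eq:exact}
E'(\Q)[\hat\phi]\to\Sel_\phi(E)\to\Sel_\ell(E)\to\Sel_{\hat\phi}(E')
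\end{equation}
shows that $\#\Sel_\ell(E)\geq\ell^{-1}\max\{1,\tau(E)\}$. One would like to know whether this local lower bound accounts for the whole size of the Selmer group.

Klagsbrun and Lemke Oliver~\cite{KLO} used the lower bound to show that $\#\Sel_2(E_{a,b})$ has unbounded average, and Chan--Verzobio~\cite{CV} and Phillips~\cite{Ph} extended this to the other torsion families. Koymans and Smith~\cite[Conjecture~1, Heuristic~2.3]{KS} then conjectured that, in any geometric family, the moments of $\#\Sel_\ell$ have the same order as those of the lower bound coming from Tamagawa ratios, and that the quotient of the two has bounded moments. They proved this when the Galois module $E[\ell]$ is constant. It is not constant in our families, since $\Q(E[\ell])=\Q(\mu_\ell,m^{1/\ell})$. We establish both predictions for them.

\begin{theorem}\label{thm:main}
Fix $\ell\in\{2,3\}$ and a real $\kappa\geq0$, and let
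$\beta(\kappa):=\frac{\ell^\kappa-1}{\ell-1}+\ell^{-\kappa}-1$. Then for all $H\geq3$ we have
\begin{equation}\label{eq:main1}
\E_H\left[\left(\frac{\#\Sel_\ell(E)}{\max\{1,\tau(E)\}}\right)^{\kappa}\right]\ll_\kappa1
\end{equation}
and
\begin{equation}\label{eq:main2}
\E_H\big[(\#\Sel_\ell(E))^\kappa\big]\asymp_\kappa\E_H\big[\max\{1,\tau(E)\}^\kappa\big]\asymp_\kappa(\log H)^{\max\{0,\beta(\kappa)\}}.
\end{equation}
\end{theorem}

For $\ell=3$ the exponent $\beta(\kappa)=(3^\kappa-1)(3^\kappa-2)/(2\cdot3^\kappa)$ changes sign, with the following effect.

\begin{corollary}\label{cor:three}
Let $\ell=3$. The average of $\#\Sel_3(E)$ has order $(\log H)^{1/3}$, and its $\kappa$-th moment is bounded if and only if $\kappa\leq\log2/\log3$. In particular, $\dim\Sel_3(E)$ has bounded average. Moreover, for every $K>0$ and $r\geq0$,
\[
\limsup_{H\to\infty}\PP_H[\dim\Sel_3(E)\geq r]\ll_K\mathrm e^{-Kr}.
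\]
\end{corollary}

The main task is to show that few elements of $\Sel_{\hat\phi}(E')\subset\Q^*/\Q^{*\ell}$ lift to $\Sel_\ell(E)$. The module $E[\ell]$ is an extension of $\mu_\ell$ by $\Z/\ell$ with class $m$, so a lift of $d$ is a trivialisation of the cup product of $m$ and $d$. This description is symmetric in $m$ and $d$. We may therefore fix $d_1,\dots,d_k$ and regard $m$, together with the $k$ lifts, as a single cohomology class of a module that no longer depends on the curve. Such classes can be counted by Poisson summation. The conditions imposed by the small primes dividing $b$ then behave like independent random variables, which allows us to sieve.

The symmetry that we use is the one behind R\'edei reciprocity and the symmetry of the Cassels--Tate pairing, see Morgan--Smith~\cite{MS}. The idea of giving up control of the largest bad primes when bounding Selmer moments is taken from Koymans--Pagano--Sofos~\cite{KPS} and~\cite{KS}. Poisson summation in Galois cohomology was developed by Alberts--O'Dorney~\cite{AO}, following Frei--Loughran--Newton~\cite{FLN}. In a different direction, Bhargava and Ho~\cite{BH} used the geometry of numbers to find the average size of $\Sel_3$ when $\ell=2$ and of $\Sel_2$ when $\ell=3$.

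\begin{remark}[Comparison with constant modules]
The kernels of $\phi$ and $\hat\phi$ are constant, so~\cite[Theorem~2.7]{KS} applies to the two isogeny Selmer groups. Through~\eqref{eq:exact} this bounds $\#\Sel_\ell(E)$ on average by $\max\{\tau,1/\tau\}$, rather than by $\max\{\tau,1\}$. For $\ell=2$ the moments of $\tau$ and $1/\tau$ have the same order, so this already gives~\eqref{eq:main2}, but not~\eqref{eq:main1}. For $\ell=3$ it gives neither; for example, it bounds the average size by $(\log H)^{5/3}$. Our proof does not use the results of~\cite{KS}.
\end{remark}

\begin{remark}[What remains open]
Our argument needs $m$ to be a free variable, so it does not prove the conjecture for arbitrary families. Nor does it give leading constants or exact limiting probabilities, such as those conjectured by Weiss and Zou~\cite{WZ} for $\ell=3$.
\end{remark}

\subsection{An Erd\H os--Kac law for Selmer ranks}
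In \S\ref{s:EK} we apply~\eqref{eq:main1} with $\ell=2$. Theorem~\ref{thm:EK} states that the dimensions of $\Sel_2(E)$ and $\Sha(E)[2]$, divided by $\sqrt{2\log\log H}$, converge in law to the positive part of a standard Gaussian, and that the Mordell--Weil rank has bounded exponential moments of every order.

\section{The proof of Theorem~\ref{thm:main}}

Throughout, $p$ and $q$ are primes, $\omega(n)$ is the number of distinct prime divisors of $n$, and $H$ is large. Implied constants may depend on the fixed parameters $k,\kappa,\eta,B,C$. We fix embeddings $\overline\Q\subset\overline\Q_p$ and write $I_p\subset G_p\subset G_\Q$ for the inertia, decomposition and absolute Galois groups.

Given $(a,b)\in\mathcal F(H)$, call $p$ \emph{simple} if $p\geq5$ and $p\,\|\,bm$, and \emph{exceptional} if $p\leq3$ or $p^2\mid bm$. A simple prime divides exactly one of $b$ and $m$, and it does not divide $a$. Let $\nu$ be the number of exceptional primes, and let
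\[
t:=\#\{q\text{ simple}:\ q\mid m,\ q\equiv1\bmod\ell\}-\#\{p\text{ simple}:\ p\mid b\}.
\]

\subsection{Sieve estimates}

We use the fundamental lemma of the sieve in the following form.

\begin{lemma}\label{lem:fund}
For every $B\geq2$ there is $c_0>0$ with the following property. For $y\geq1$ and any set $\cP$ of primes $p\leq y^{c_0}$ there are $\lambda^\pm_Q\in[-1,1]$, supported on square-free $Q\leq y$ composed of primes in $\cP$, such that
\begin{align}
&\sum_Q\lambda_Q^-\prod_{p\mid Q}h_p\leq\prod_{p\in\cP}(1-h_p)\leq\sum_Q\lambda_Q^+\prod_{p\mid Q}h_p&&\text{for all }h_p\in[0,1],\label{eq:fund1}\\
&\sum_Q\lambda_Q^\pm\prod_{p\mid Q}g(p)\asymp\prod_{p\in\cP}(1-g(p))&&\text{if }0\leq g(p)\leq\min\{B/p,1-1/B\}.\label{eq:fund2}
\end{align}
\end{lemma}

For $h_p\in\{0,1\}$ this is~\cite[Lemma~6.8]{FI}. The general case follows because the three expressions in~\eqref{eq:fund1} are affine in each $h_p$.

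In particular, suppose that $U_p:\Z\to[0,1]$ has period $p^2$ and mean $1-g(p)$, with $g$ as in~\eqref{eq:fund2}. Suppose also that $U_0:\Z\to[0,1]$ has mean $\overline{U_0}$ and a period $q_0$ not divisible by any prime in $\cP$. Then for any interval $I$ of length $X$,
\begin{equation}\label{eq:sieve}
\sum_{n\in I}U_0(n)\prod_{p\in\cP}U_p(n)\ll X\,\overline{U_0}\prod_{p\in\cP}(1-g(p))+q_0y^3.
\end{equation}
We also note that if $|U|\leq1$ and $U(a,b)$ has period $Q^2$ in both variables and mean $\overline U$, then
\begin{equation}\label{eq:periodic}
\E_H[U]=\overline U+O(Q^4H^{-1/\ell}).
\end{equation}

Fix $0<\eta\leq1/100$ and list the primes $p\geq5$ dividing $bm$ in increasing order. Let $n_0$ be the largest product of an initial segment of this list that does not exceed $H^\eta$, and let $\nu^*$ be the number of primes left over.

\begin{lemma}\label{lem:mult}
For all $\kappa\geq0$ and $C\geq1$ we have
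$\E_H[\ell^{\kappa t}C^{\nu+\nu^*}]\ll(\log H)^{\beta(\kappa)}\ll\E_H[\ell^{\kappa t}C^{-\nu}]$.
\end{lemma}

\begin{proof}
We follow the method of Erd\H os~\cite{Er}, Wolke~\cite{Wo} and Shiu~\cite{Sh}. Up to a constant, $\ell^{\kappa t}C^{\pm\nu}$ equals $\prod_{p\geq5}F_p$, where $F_p\asymp1$ depends only on $(a,b)\bmod p^2$, and $F_p=1$ unless $p\mid bm$. The event $p\mid bm$ has density $g(p)=2/p-1/p^2$. The mean $f(p)$ of $F_p\mathbf 1_{p\mid bm}$ is
\[
f(p)=\frac{\ell^{-\kappa}+1+(\ell^\kappa-1)\mathbf 1_{p\equiv1\bmod\ell}}{p}+O\Big(\frac1{p^2}\Big).
\]
Extend $f$ and $f^*(p):=f(p)/(1-g(p))$ multiplicatively to square-free integers coprime to $6$. Then
\begin{equation}\label{eq:fsum}
\sum_{n\leq X}f(n)\asymp\prod_{5\leq p\leq X}(1+f^*(p))\asymp(\log X)^{\beta(\kappa)+2}.
\end{equation}
Let $\mathcal A(n,z)$ be the event that $n\mid bm$ and that no prime $5\leq p\leq z$ with $p\nmid n$ divides $bm$. Take $y=H^{1/100}$ in Lemma~\ref{lem:fund} and fix an integer $J\geq2/\eta$ with $H^{1/J}\leq y^{c_0}$. For $n\leq H^\eta$ and $z\leq H^{1/J}$ we obtain from~\eqref{eq:periodic} that
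\begin{equation}\label{eq:kub}
\E_H\Big[\mathbf 1_{\mathcal A(n,z)}\prod_{p\mid n}F_p\Big]\asymp f(n)\prod_{5\leq p\leq z,\ p\nmid n}(1-g(p)),
\end{equation}
since the error term is $O(H^{-1/5})$ and the right side is $\gg H^{-1/50}$. As $|bm|\leq H^3$, at most $3J$ primes exceeding $H^{1/J}$ divide $bm$. Summing~\eqref{eq:kub} over $n\leq z=H^{1/J}$ therefore gives the lower bound.

For the upper bound, let $p^*$ be the least prime left over. If $\nu^*=0$ or $p^*>H^{1/J}$, then $\nu^*\leq3J$ and $\mathcal A(n_0,H^{1/J})$ holds. These pairs contribute $O((\log H)^{\beta(\kappa)})$ by~\eqref{eq:fsum} and~\eqref{eq:kub}.

Otherwise $H^{1/(j+1)}<p^*\leq H^{1/j}$ for some integer $j\geq J$. Then $\nu^*\leq3(j+1)$, the event $\mathcal A(n_0,H^{1/(j+1)})$ holds, $n_0>H^{\eta/2}$, and all primes dividing $n_0$ are at most $H^{1/j}$. For any $K>0$ we may thus insert the factor $(n_0/H^{\eta/2})^{Kj/\log H}\geq1$. The contribution of $j$ is then
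\[
\ll\frac{C_1^{\,j}\mathrm e^{-K\eta j/2}}{(\log H)^2}\prod_{5\leq p\leq H^{1/j}}\big(1+f^*(p)p^{Kj/\log H}\big)\ll_KC_1^{\,j}\mathrm e^{-K\eta j/2}(\log H)^{\beta(\kappa)},
\]
with $C_1$ independent of $K$. Here we used $p^{Kj/\log H}=1+O_K(j\log p/\log H)$ for $p\leq H^{1/j}$. The sum over $j$ converges once $K$ is large.
\end{proof}

Fix $k\geq1$. Let $\mathcal D$ be the set of tuples $\bd=(d_1,\dots,d_k)$ of positive $\ell$-th power free integers that are coprime to $6$ and independent in $\Q^*/\Q^{*\ell}$. For $\bd\in\mathcal D$ we put
\[
D:=\rad(d_1\cdots d_k),\qquad\delta_i:=d_i^{1/\ell},\qquad L:=\Q(\delta_1,\dots,\delta_k),\qquad R(\bd):=\operatorname*{Res}_{s=1}\zeta_L(s).
\]
The field $L$ has degree $\ell^k$.

\begin{lemma}\label{lem:res}
We have $\displaystyle\sum_{\bd\in\mathcal D,\ D\leq H}\frac{\ell^{-k\omega(D)}R(\bd)}{D}\ll(\log H)^{1-\ell^{-k}}$.
\end{lemma}

\begin{proof}
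Let $R(d)$ be the residue of the zeta function of $\Q(d^{1/\ell})$, and let $J=(\ell^k-1)/(\ell-1)$. By Artin formalism $R(\bd)=\prod R(d)\leq\sum R(d)^J$, where $d$ runs over generators of the $J$ subgroups of order $\ell$ in $\langle d_1,\dots,d_k\rangle$. The group $\mathrm{GL}_k(\F_\ell)$ permutes $\mathcal D$ and preserves $D$, so we may replace $R(\bd)$ by $R(d_1)^J$. After summing over $d_2,\dots,d_k$, the sum in the lemma is
\[
\ll\prod_{p\leq H}\Big(1+\frac{\ell^{k-1}-1}{\ell^kp}\Big)\,S\ll(\log H)^{1/\ell-\ell^{-k}}S,\qquad S:=\sum_{\substack{d>1\\ \rad d\leq H}}\frac{\ell^{-\omega(d)}R(d)^J}{\rad d},
\]
where $d$ is $\ell$-th power free and coprime to $6$. It remains to show that $S\ll(\log H)^{1-1/\ell}$.

Write $d=nn'^2$ with $nn'$ square-free. Then $n'=1$ if $\ell=2$. If $\ell=3$ we may assume that $n'<n$, since interchanging $n$ and $n'$ does not change the field. Suppose that $X<n\leq2X$, where $X\geq4$ is a power of $2$. The field $K=\Q(d^{1/\ell})$ has discriminant $O(X^4)$. By the Hadamard factorisation, $s(s-1)$ times the completed zeta function of $K$ increases for $s\geq1$. Taking $s=1+1/\log X$ gives
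\[
R(d)\ll(s-1)\zeta_K(s)\ll\exp\Big(\sum_{5\leq p\leq X}\frac{r_d(p)-1}p\Big),\qquad r_d(p):=\#\{z\bmod p:z^\ell\equiv d\}.
\]
For fixed $n'$ define $U_p(n):=\ell^{-\mathbf 1_{p\mid n}}\exp(J(r_d(p)-\ell)/p)\in(0,1]$. The mean of $r_d(p)$ over $n\bmod p$ is $1$, so the mean of $U_p$ is $1-(J(\ell-1)+1-1/\ell)/p+O(p^{-2})$. With $y=X^{1/4}$ we have
\[
\ell^{-\omega(n)}R(d)^J\ll(\log X)^{J(\ell-1)}\prod_{5\leq p\leq y^{c_0}}U_p(n).
\]
By~\eqref{eq:sieve}, the sum of this over $X<n\leq2X$ is $O(X(\log X)^{1/\ell-1})$, uniformly in $n'$. If $\ell=3$, the sum of $3^{-\omega(n')}/n'$ over $n'\leq2X$ is $O((\log X)^{1/3})$. Hence each $X\leq H$ contributes $O((\log X)^{-1/\ell})$ to $S$, in both cases. Summing over powers of $2$ finishes the proof.
\end{proof}

\subsection{The local conditions}

Since $\ell\leq3$, there is a perfect symmetric Galois invariant pairing $*:\mu_\ell\times\mu_\ell\to\Z/\ell$, which we fix. For $\alpha\in\overline\Q^*$ we write $\partial\alpha(\sigma):=\sigma\alpha/\alpha$. We identify $E[\ell]/T=E'[\hat\phi]$ with $\mu_\ell$ by the Weil pairing with $(0,0)$.

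For each $\ell$-th root $\alpha$ of $m$, let $T_\alpha\subset E[\ell]$ be generated by a point with $x$-coordinate
\[
-\frac{a+\alpha}2\quad(\ell=2),\qquad\qquad\frac{3b}{\alpha-a}=-\frac{a^2+a\alpha+\alpha^2}9\quad(\ell=3).
\]
For $\ell=3$ these are indeed torsion points, because the $3$-division polynomial is $x((ax+3b)^3-mx^3)/(9b)$. Thus $\alpha\mapsto T_\alpha$ is a Galois equivariant bijection from the roots of $m$ to the complements of $T$ in $E[\ell]$.

Any bijection between two affine lines over $\F_2$ or $\F_3$ is affine. So, having fixed $\alpha$, we can choose the isomorphism $T\cong\Z/\ell$ such that in the coordinates $E[\ell]=T\oplus T_\alpha=\Z/\ell\times\mu_\ell$ we have
\begin{equation}\label{eq:action}
T_{\zeta\alpha}=\{(\zeta*\vartheta,\vartheta):\vartheta\in\mu_\ell\},\qquad\text{and hence}\qquad\sigma(u,\vartheta)=(u+\partial\alpha(\sigma)*\sigma\vartheta,\ \sigma\vartheta).
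\end{equation}
In particular $E[\ell]$ is unramified at all $p\nmid6m$.

Let $\cL_v\subset H^1(\Q_v,E[\ell])$ be the image of the Kummer map. For $p\geq5$ and $\alpha'\in\Z_p^*$ we define an unramified character $\epsilon_{\alpha'}:G_p\to\Z/\ell$. It is the character of $\Q_p(\sqrt{\alpha'})$ if $\ell=2$, and it is $0$ if $\ell=3$.

\begin{lemma}\label{lem:local}
If $q\mid m$ is simple, then $\cL_q$ maps to zero in $H^1(\Q_q,\mu_\ell)$. If $p\mid b$ is simple, let $\alpha_p\in\Z_p$ be the $\ell$-th root of $m$ that is congruent to $a$. With respect to the decomposition $E[\ell]=T\oplus T_{\alpha_p}\cong\Z/\ell\oplus\mu_\ell$ of $G_p$-modules, we have
\[
\cL_p=\{(\ord_p(d)\,\epsilon_{\alpha_p},\ d):\ d\in\Q_p^*/\Q_p^{*\ell}\}.
\]
\end{lemma}

\begin{proof}
At $q$ the reduction type is $\mathrm I_1$. Hence $E(\Q_q^{\ur})$ is $\ell$-divisible and its $\ell$-torsion is $T$. So every Kummer class is represented by a cocycle with values in $T$.

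At $p$ we have $\#\cL_p=\#E(\Q_p)[\ell]=\#(\Q_p^*/\Q_p^{*\ell})$, so it is enough to prove that $\cL_p$ is contained in the stated group. For $\ell=3$ the reduction $y^2+axy=x^3$ is split multiplicative. The non-zero points of $T_{\alpha_p}$ have $x\equiv-a^2/3$, so they avoid the node. Thus $T_{\alpha_p}$ is the subgroup $\mu_3$ of the Tate uniformisation, and Kummer cocycles can be chosen with values in it.

For $\ell=2$ write $y^2=x(x-e_1)(x-e_2)$, where $e_1=-(a+\alpha_p)/2\equiv-a$ and $\ord_pe_2=1$. The Kummer class of a point with $y\neq0$ is $(x-e_1,x)$, and such points are dense. If $\ord_px\leq0$, then $\ord_px$ is even and $x(x-e_2)$ is a square, so $x-e_1$ is a square. If $\ord_px>0$, then $x-e_1\equiv a$. In this case $\ord_px$ is odd, since $\ord_px\geq2$ forces $\ord_px+1=\ord_py^2$.
\end{proof}

The local conditions for $\hat\phi$ are the images $\cL_v'$ of $\cL_v$ in $H^1(\Q_v,\mu_\ell)$, and those for $\phi$ are their orthogonal complements. The factor of $\tau(E)$ at $p\neq\ell$ in Cassels' formula is therefore $\#\mu_\ell(\Q_p)/\#\cL'_p$. By Lemma~\ref{lem:local} this is $\#\mu_\ell(\Q_q)$ at a simple $q\mid m$, and $1/\ell$ at a simple $p\mid b$. It is $1$ at good primes $p\geq5$, and all other factors are bounded above and below. As $\nu\geq2$, we obtain
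\begin{equation}\label{eq:tau}
\tau(E)=\ell^{\,t+O(\nu)}.
\end{equation}

\subsection{Exchanging the curve and the Selmer elements}

For $\bd\in\mathcal D$ let $M=M_\bd$ be the group $(\Z/\ell)^k\times\mu_{\ell^2}$ with the action
\[
\sigma(\bu,\vartheta):=(\bu+\partial\bdel(\sigma)*\sigma\vartheta^\ell,\ \sigma\vartheta),\qquad\partial\bdel:=(\partial\delta_1,\dots,\partial\delta_k).
\]
This module is unramified outside $6D$ and does not depend on the curve. For each integer $m\neq0$ we fix $\rho$ with $\rho^{\ell^2}=m$ and put $\alpha=\rho^\ell$. By~\eqref{eq:action}, a pair $(\xi_i,\partial\delta_i)$ is a cocycle in $E[\ell]$ if and only if
\[
\xi_i(\sigma\sigma')-\xi_i(\sigma)-\xi_i(\sigma')=\partial\alpha(\sigma)*\sigma\partial\delta_i(\sigma').
\]
Likewise, $(\bu,\partial\rho)$ is a cocycle in $M$ if and only if
\[
u_i(\sigma\sigma')-u_i(\sigma)-u_i(\sigma')=\partial\delta_i(\sigma)*\sigma\partial\alpha(\sigma')\qquad(1\leq i\leq k).
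\]
For the pointwise product $\partial\alpha*\partial\delta_i$, the analogous difference is the sum of these two right sides. Hence
\begin{equation}\label{eq:swap}
u_i=\partial\alpha*\partial\delta_i-\xi_i
\end{equation}
gives a bijection between $k$-tuples of cocycles in $E[\ell]$ lifting $\partial\bdel$ and cocycles in $M$ lifting $\partial\rho$.

We now transport the local conditions. Let $p\geq5$, and let $c=(\bu,\partial\rho)$ be a cocycle of $G_p$ in $M$, where for the moment $\rho\in\overline\Q_p$ is any element with $\rho^{\ell^2}\in\Z_p^*$. For $\alpha'\in\Z_p$ with $\alpha'^\ell=\rho^{\ell^2}$ put $\zeta=\alpha'/\rho^\ell\in\mu_\ell$ and
\[
\chi(c,\rho,\alpha')(\sigma):=\bu(\sigma)+\partial\bdel(\sigma)*\sigma\zeta+\big(\ord_p(d_i)\,\epsilon_{\alpha'}(\sigma)\big)_{i\leq k}.
\]
Choose $\vartheta$ with $\vartheta^\ell=\zeta$. The first two terms form the first component of the sum of $c$ and the coboundary of $(0,\vartheta)$. The second component of this sum is $\partial(\rho\vartheta)$, which takes values in $\mu_\ell$, and $(\Z/\ell)^k\times\mu_\ell\subset M$ is a direct product of modules. It follows that, for fixed $\rho$ and $\alpha'$,
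\begin{equation}\label{eq:bij}
\text{the map }c\mapsto\chi\text{ is a bijection from the cocycles lifting }\partial\rho\text{ to }\Hom(G_p,(\Z/\ell)^k).
\end{equation}
If $p\nmid D$, then $\chi$ is unramified exactly when $c$ vanishes on $I_p$.

Suppose that $c$ comes from~\eqref{eq:swap}, that $p\mid b$ is simple and that $\alpha'=\alpha_p$. On $G_p$ we have $\partial\alpha(\sigma)=\zeta/\sigma\zeta$. By~\eqref{eq:action}, the component of $(\xi_i,\partial\delta_i)$ in $T$ along $T_{\alpha_p}$ is
$\xi_i-\zeta*\partial\delta_i=-u_i-\partial\delta_i*\sigma\zeta$.
Lemma~\ref{lem:local} now shows that
\begin{equation}\label{eq:iff}
\text{all }(\xi_i,\partial\delta_i)\text{ lie in }\cL_p\iff\chi(c,\rho,\alpha_p)=0.
\end{equation}

For each $p\geq5$ fix a probability measure $w_p$ on the $\ell^k$ unramified homomorphisms $G_p\to(\Z/\ell)^k$, and extend it by zero to the ramified ones. We define
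\[
\gamma_p:=\sum_{\alpha'}w_p\big(\chi(c,\rho,\alpha')\big),\qquad\gamma_p^+:=\sum_{\alpha'}1,
\]
the sums being over $\alpha'\in\Z_p$ with $\alpha'^\ell=\rho^{\ell^2}$. The homomorphism $\chi$ does not change if we add the coboundary of $(\bu_0,\vartheta)$ to $c$ and replace $\rho$ by $\rho\vartheta$. Nor does it change if we replace $(\rho,\alpha')$ by $(z\rho,z^\ell\alpha')$ with $z\in\Z_p^*$. So $\gamma_p$ and $\gamma_p^+$ depend only on the class $x\in H^1(\Q_p,M)$ of $c$. They are defined on all classes whose image in $H^1(\Q_p,\mu_{\ell^2})$ is unramified, and we set them equal to $0$ on the other classes. For a function $f$ on $H^1(\Q_v,M)$ we write
\[
\int f:=\frac1{\#H^0(\Q_v,M)}\sum_xf(x).
\]

\begin{lemma}\label{lem:mass}
For $p\geq5$ we have $\int\gamma_p=\ell^{-k}$. If also $p\nmid D$, then the function
\[
h_p:=\frac{p-1}{p^2}(\gamma_p^+-\gamma_p)\mathbf 1_{H^1_\ur}
\qquad\text{satisfies}\qquad0\leq h_p\leq\frac\ell p,\qquad\int h_p=\frac{p-1}{p^2}(1-\ell^{-k}).
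\]
\end{lemma}

\begin{proof}
Each class contains $\#M/\#H^0(\Q_p,M)$ cocycles, so $\int\gamma_p$ is $\ell^{-k-2}$ times the sum of $\gamma_p$ over all cocycles. There are $\ell^2$ unramified cocycles $\partial\rho$ in $\mu_{\ell^2}$. They map onto $\Z_p^*/\Z_p^{*\ell^2}$ with fibres of equal size, so the average number of roots $\alpha'$ is $1$. For each $\rho$ and $\alpha'$, the sum of $w_p(\chi)$ over $c$ is $1$ by~\eqref{eq:bij}. This gives $\int\gamma_p=\ell^{-k}$.

If $p\nmid D$, then $\gamma_p$ is supported on $H^1_\ur$. The same count, with $w_p$ replaced by the indicator function of the unramified homomorphisms, gives $\int\gamma_p^+\mathbf 1_{H^1_\ur}=1$.
\end{proof}

Let $(a,b)\in\mathcal F(H)$ and $\bd\in\mathcal D$. If every prime dividing $D$ is a simple divisor of $b$, we put
\begin{equation}\label{eq:defN}
\cN(a,b;\bd):=\sum_c\ \prod_{p\mid b\text{ simple}}w_p\big(\chi(c,\rho,\alpha_p)\big),
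\end{equation}
where $c$ runs over the cocycles of $G_\Q$ in $M$ that lift $\partial\rho$ and vanish on $I_p$ for all $p\nmid6Dm$. Otherwise we put $\cN(a,b;\bd):=0$.

\begin{lemma}\label{lem:lower}
Suppose that every prime dividing $D$ is a simple divisor of $b$.
\begin{enumerate}
\item Let each $w_p$ be the point mass at $0$. If each $d_i$ is the image of an element of $\Sel_\ell(E)$ that is locally trivial at all exceptional primes, then $\cN(a,b;\bd)\geq1$.
\item Let each $w_p$ be uniform. If each $d_i$ lies in $\Sel_{\hat\phi}(E')$, then $\cN(a,b;\bd)\geq\ell^{kt}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Represent the Selmer elements by cocycles $(\xi_i,\partial\delta_i)$ and let $c$ be given by~\eqref{eq:swap}. A prime $p\nmid6Dm$ is of good reduction, exceptional, or a simple divisor of $b$. In each case the Selmer elements are unramified at $p$, the last case by Lemma~\ref{lem:local}. Since $E[\ell]$ is unramified at $p$, the cocycles vanish on $I_p$, and so does $c$. By~\eqref{eq:iff}, the term of $c$ in~\eqref{eq:defN} is $1$.

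(2) Each $d_i$ lifts to $H^1(\Q_v,E[\ell])$ at every place $v$. The obstruction to a global lift lies in $H^2(\Q,\Z/\ell)$, which satisfies the Hasse principle. By~\eqref{eq:swap} there is thus a cocycle $c$ in $M$ lifting $\partial\rho$, and we may add to it any homomorphism $G_\Q\to(\Z/\ell)^k$.

At each $p\nmid6Dm$ there is an unramified local cocycle lifting $\partial\rho$, and it differs from $c$ by a homomorphism on $G_p$, which is unramified for almost all $p$. By the Kronecker--Weber theorem, local homomorphisms that are almost all unramified agree on all inertia groups with some global one. We may therefore arrange that $c$ vanishes on $I_p$ for all $p\nmid6Dm$, and that $\chi(c,\rho,\alpha_p)$ is unramified for all $p\mid D$. Then every factor in the term of $c$ equals $\ell^{-k}$. This remains true after adding any homomorphism that is ramified at no prime other than the simple $q\mid m$. Each such $q\equiv1\bmod\ell$ contributes a factor $\ell^k$ to the number of these homomorphisms.
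\end{proof}

The following estimate is the heart of the paper.

\begin{proposition}\label{prop:count}
For every $k\geq1$ there is $0<\eta\leq1/100$ such that, for any choice of the measures $w_p$,
\[
\E_H\Big[\sum_{\bd\in\mathcal D,\ D\leq H^\eta}\cN(a,b;\bd)\Big]\ll1.
\]
\end{proposition}

\subsection{Counting via Poisson summation}

Let $M^\vee:=\Hom(M,\overline\Q^*)$, and let $\langle\cdot,\cdot\rangle_v$ be the local Tate pairing, with values in $\mathbb C^*$. For a function $f$ on $H^1(\Q_v,M)$ and $\psi\in H^1(\Q,M^\vee)$ put $\widehat f(\psi):=\int f\cdot\langle\cdot,\psi\rangle_v$. We need the following formula, compare~\cite{AO}.

\begin{lemma}[Poisson summation]\label{lem:poisson}
Let $f_v$ be functions on $H^1(\Q_v,M)$, equal to the indicator function of $H^1_\ur$ for almost all $v$. Then
\[
\frac1{\#H^0(\Q,M)}\sum_{x\in H^1(\Q,M)}\prod_vf_v(x)=\frac1{\#H^0(\Q,M^\vee)}\sum_{\psi\in H^1(\Q,M^\vee)}\prod_v\widehat{f_v}(\psi).
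\]
\end{lemma}

\begin{proof}
By linearity we may assume that each $f_v$ is the indicator function of a coset $x_v+\Lambda_v$. By Poitou--Tate duality, some global class lies in all these cosets if and only if $(x_v)_v$ is orthogonal to the Selmer group of $M^\vee$ defined by the $\Lambda_v^\perp$. If it is not orthogonal, both sides vanish. If it is, the identity is the Greenberg--Wiles formula~\cite[8.7.9]{NSW}.
\end{proof}

For $q\nmid6D$ we define functions $f_{q,j}$ on $H^1(\Q_q,M)$ as follows. Let $f_{q,0}$ be the indicator function of $H^1_\ur$. Let $f_{q,1}$ be the indicator function of the classes whose image in $H^1(\Q_q,\mu_{\ell^2})=\Q_q^*/\Q_q^{*\ell^2}$ has valuation $1\bmod\ell^2$. Let $f_{q,j}:=1$ for $j\geq2$. All of these are invariant under $H^1_\ur$, so their transforms vanish at any $\psi$ that is ramified at $q$. If $\psi$ is unramified at $q$, then $\widehat{f_{q,0}}(\psi)=1$, and for $j\geq2$ the number $b_\psi(q):=\widehat{f_{q,j}}(\psi)$ is real and lies in $[0,\#M]$.

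\begin{lemma}\label{lem:hecke}
To each $\psi\in H^1(\Q,M^\vee)$ one can attach a character $\Psi$ of $\operatorname{Gal}(\overline\Q/L)$, of order dividing $\ell^2$, with the following properties.
\begin{enumerate}
\item If $\psi$ is unramified at $q\nmid6D$, then $\Psi$ is unramified above $q$ and $\widehat{f_{q,1}}(\psi)=\sum_{\mathfrak q}\Psi(\mathfrak q)$, where $\mathfrak q$ runs over the primes of $L$ of norm $q$.
\item The set $\Phi$ of those $\psi$ for which $\Psi$ is trivial has $O(1)$ elements, and all of them are unramified outside $6D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the set of group homomorphisms $\mu_{\ell^2}\to M$ that split the projection. These are the maps $\iota_{\boldsymbol\zeta}(\vartheta)=(\boldsymbol\zeta*\vartheta^\ell,\vartheta)$ with $\boldsymbol\zeta\in\mu_\ell^k$. One has $\sigma\iota_{\boldsymbol\zeta}=\iota_{\partial\bdel(\sigma)\sigma\boldsymbol\zeta}$. Hence $\iota_{\boldsymbol\zeta}\mapsto(\zeta_i\delta_i)_i$ identifies the Galois set $Y$ with the set of embeddings of $L$ in $\overline\Q$. The dual $\iota_{\mathbf 1}^\vee:M^\vee\to\Z/\ell^2$ is equivariant over $L$, so $\iota_{\mathbf 1}^\vee\circ\psi$ restricts to a homomorphism on $\operatorname{Gal}(\overline\Q/L)$. We let $\Psi=\exp(2\pi i\,\iota_{\mathbf 1}^\vee\circ\psi/\ell^2)$.

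(1) Restriction to inertia identifies $H^1(\Q_q,M)/H^1_\ur$ with $\Hom_{G_q}(\mu_{\ell^2},M)$. The support of $f_{q,1}$ is therefore the disjoint union of the cosets $\iota_*[q]+H^1_\ur$, where $[q]\in H^1(\Q_q,\mu_{\ell^2})$ is the Kummer class of $q$ and $\iota$ runs over the $G_q$-invariant elements of $Y$. These $\iota$ correspond to the embeddings $L\to\Q_q$, that is, to the primes $\mathfrak q$ of norm $q$. By functoriality and local class field theory, with the usual normalisation of the pairing,
$\langle\iota_*[q],\psi\rangle_q=\langle[q],\iota^\vee\psi\rangle_q=\Psi(\mathfrak q)$.
As $\#H^1_\ur=\#H^0(\Q_q,M)$, the formula follows.

(2) The field $L'=L(\mu_{\ell^2})$ is Galois over $\Q$, of bounded degree, and unramified outside $6D$. Over $L'$ the action on $M^\vee$ is trivial, so $\psi$ restricts to a homomorphism whose image is a $G_\Q$-submodule of $M^\vee$. If $\Psi$ is trivial, this submodule is killed by $\iota_{\mathbf 1}^\vee$. It is then killed by all $\iota^\vee$ with $\iota\in Y$, because $G_\Q$ is transitive on $Y$. The images of these $\iota$ generate $M$, so the submodule is zero. Hence $\psi$ is inflated from $\operatorname{Gal}(L'/\Q)$.
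\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Fix $\bd$ with $D\leq H^\eta$. In this proof $A$ denotes constants that depend only on $k$. We use Lemma~\ref{lem:fund} with $B=3$, $y=H^\eta$ and $\cP$ the set of primes $5\leq p\leq y^{c_0}$ that do not divide $D$.

\emph{The sum over $a$.} A pair $(a,b)$ is determined by $(a,m)$, and only those $m$ with $0<|m|\leq28H$ and $\gcd(m,D)=1$ occur. The set of cocycles $c$ in~\eqref{eq:defN} depends only on $m$ and $\bd$. It has $O(H^\eta)$ elements, since any two differ by a homomorphism that is unramified outside $6Dm$.

Fix $m$ and $c$, and let $x$ be the class of $c$. A prime $p\nmid6m$ is a simple divisor of $b$ exactly when $p\,\|\,a^\ell-m$. The integers $a$ with this property and with a given root $\alpha_p$ form a set of period $p^2$ and density $(p-1)/p^2$. We discard the factors of~\eqref{eq:defN} with $p\notin\cP$ and $p\nmid D$, and apply~\eqref{eq:sieve} with $U_0$ collecting the conditions at the primes $p\mid D$. The sum over $|a|\leq H^{1/\ell}$ is then
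\[
\ll H^{1/\ell}\prod_{p\mid D}\frac{p-1}{p^2}\gamma_p(x)\prod_{p\in\cP,\ p\nmid m}(1-h_p(x))+H^{5\eta}.
\]
With $n=|m|$, the map $(m,c)\mapsto(n,x)$ has fibres of size at most $2\#M$. Moreover $f_{q,\ord_qn}(x)=1$ for all $q\nmid6D$, and $\mathrm e^{-n/H}\gg1$. By positivity we may extend the sum to all $n$ and $x$, and then~\eqref{eq:fund1} gives
\begin{equation}\label{eq:step1}
\sum_{(a,b)\in\mathcal F(H)}\cN(a,b;\bd)\ll H^{1/\ell}\prod_{p\mid D}\frac{p-1}{p^2}\sum_Q\lambda_Q^+\Sigma(Q)+H^{1+6\eta},
\end{equation}
where
\[
\Sigma(Q):=\sum_{\gcd(n,DQ)=1}\mathrm e^{-n/H}\sum_{x\in H^1(\Q,M)}\ \prod_{p\mid D}\gamma_p(x)\prod_{p\mid Q}h_p(x)\prod_{q\nmid6DQ}f_{q,\ord_qn}(x).
\]

\emph{The sum over $x$ and $n$.} We apply Lemma~\ref{lem:poisson} for each $n$, with $f_v=1$ at $v=2,3,\infty$. Only classes $\psi$ that are unramified outside $6DQ$ contribute. There are $O(A^{\omega(DQ)})$ of them, because each composition factor of $M^\vee$ is $\Z/\ell$ or $\mu_\ell$. Mellin inversion gives
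\[
\Sigma(Q)=\frac{\#H^0(\Q,M)}{\#H^0(\Q,M^\vee)}\sum_\psi\frac1{2\pi i}\int_{(2)}Z_{\psi,Q}(s)\Gamma(s)H^s\,\mathrm ds,
\]
where
\[
Z_{\psi,Q}(s)=\frac{\widehat{f_2}(\psi)\widehat{f_3}(\psi)\widehat{f_\infty}(\psi)}{(1-2^{-s})(1-3^{-s})}\prod_{p\mid D}\widehat{\gamma_p}(\psi)\prod_{p\mid Q}\widehat{h_p}(\psi)\prod_{q\nmid6DQ}\Big(1+\frac{\widehat{f_{q,1}}(\psi)}{q^s}+\frac{b_\psi(q)}{q^s(q^s-1)}\Big).
\]
The transforms at $2,3,\infty$ are $O(1)$. By Lemma~\ref{lem:mass} we have $|\widehat{\gamma_p}|\leq\ell^{-k}$ and $|\widehat{h_p}|\leq1$.

By Lemma~\ref{lem:hecke}(1), $Z_{\psi,Q}(s)$ is the Hecke $L$-function $L(s,\Psi)$ times a function that is holomorphic and $O(A^{\omega(DQ)})$ for $\Re s\geq3/4$. The field cut out by $\Psi$ has bounded degree and is unramified outside $6DQ$, so its discriminant is $O((DQ)^A)$. The convexity bound~\cite[\S5.2]{IK} then gives $L(s,\Psi)\ll(DQ|s|)^A$ on the line $\Re s=3/4$. Moving the contour to this line, we pass a pole only when $\psi\in\Phi$, and we find that
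\[
\Sigma(Q)=\frac{\#H^0(\Q,M)}{\#H^0(\Q,M^\vee)}\,H\sum_{\psi\in\Phi}\operatorname*{Res}_{s=1}Z_{\psi,Q}(s)+O\big(H^{3/4}(DQ)^A\big).
\]

\emph{The sum over $Q$.} Let $\psi\in\Phi$ and $p\in\cP$. Both $\psi$ and the support of $h_p$ are unramified at $p$, so $\widehat{h_p}(\psi)=\int h_p$. Also $\widehat{f_{p,1}}(\psi)$ is the number $r(p)$ of primes of $L$ of norm $p$. Hence
\[
\operatorname*{Res}_{s=1}Z_{\psi,Q}=X_\psi\prod_{p\mid Q}g_\psi(p),\qquad X_\psi:=\operatorname*{Res}_{s=1}Z_{\psi,1},\qquad g_\psi(p):=\frac{(p-1)p^{-2}(1-\ell^{-k})}{1+\frac{r(p)}p+\frac{b_\psi(p)}{p(p-1)}}.
\]
Comparing Euler products with $\zeta_L$ gives $X_\psi\ll\ell^{-k\omega(D)}R(\bd)$. We have $0\leq g_\psi(p)\leq1/p$ and $g_\psi(p)=(1-\ell^{-k})/p+O(p^{-2})$, so~\eqref{eq:fund2} yields
\[
\sum_Q\lambda_Q^+\prod_{p\mid Q}g_\psi(p)\asymp\prod_{p\in\cP}(1-g_\psi(p))\ll(\log H)^{\ell^{-k}-1}\prod_{p\mid D}\frac p{p-1}.
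\]
Since $\#\Phi\ll1$ and $\#\mathcal F(H)\asymp H^{1+1/\ell}$, it follows from~\eqref{eq:step1} that
\[
\E_H[\cN(a,b;\bd)]\ll(\log H)^{\ell^{-k}-1}\,\frac{\ell^{-k\omega(D)}R(\bd)}D+H^{-1/4+A\eta}.
\]
There are $O(H^{2\eta})$ tuples $\bd$ with $D\leq H^\eta$, so the second term is negligible in total if $\eta$ is small in terms of $k$. The first term sums to $O(1)$ by Lemma~\ref{lem:res}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix an integer $k>3\kappa$, take $\eta$ from Proposition~\ref{prop:count}, and define $n_0$ and $\nu^*$ with this $\eta$. Let $V=\Sel_{\hat\phi}(E')$ and let $W\subset V$ be the image of $\Sel_\ell(E)$. Let $V_0\subset V$ consist of the classes represented by positive integers composed of simple primes dividing $\gcd(b,n_0)$. Let $W_0\subset V_0$ consist of the classes that lift to an element of $\Sel_\ell(E)$ which is locally trivial at all exceptional primes.

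By Lemma~\ref{lem:local}, the elements of $V$ have valuation divisible by $\ell$ away from the exceptional primes and the simple divisors of $b$. Since also $\#\cL_p\leq\ell^3$, both $[V:V_0]$ and $[W:W_0]$ are at most $\ell^{O(\nu+\nu^*)}$. By~\eqref{eq:exact} and~\eqref{eq:tau} there is an absolute constant $C$ with
\[
\#\Sel_\ell(E)\leq\tau(E)\,\#V\,\#W\leq C^{\nu+\nu^*}\ell^{\,t}\,\#V_0\,\#W_0.
\]
Define
\[
Z_1:=\#W_0\cdot\mathbf 1_{\dim W_0\geq k},\qquad Z_2:=\ell^{\,t}\,\#V_0\cdot\mathbf 1_{\dim V_0\geq k}.
\]
In an $\F_\ell$-vector space of dimension at least $k$, more than a quarter of all $k$-tuples are independent. An independent tuple in $V_0$ defines an element $\bd\in\mathcal D$ with $D\leq n_0\leq H^\eta$. The two parts of Lemma~\ref{lem:lower}, each combined with Proposition~\ref{prop:count}, therefore give
\begin{equation}\label{eq:Z}
\E_H[Z_1^k]\ll1\qquad\text{and}\qquad\E_H[Z_2^k]\ll1.
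\end{equation}
Distinguishing the cases $\dim V_0<k$ and $\dim V_0\geq k$, we have
\begin{equation}\label{eq:pointwise}
\#\Sel_\ell(E)\ll C^{\nu+\nu^*}\ell^{\,t}+C^{\nu+\nu^*}Z_2(1+Z_1).
\end{equation}
All moments of $C^{\nu+\nu^*}$ are bounded, by the case $\kappa=0$ of Lemma~\ref{lem:mult}. By H\"older's inequality and~\eqref{eq:Z}, the last term in~\eqref{eq:pointwise} thus has bounded $\kappa$-th moment.

Dividing~\eqref{eq:pointwise} by $\max\{1,\tau(E)\}$ and using~\eqref{eq:tau} now proves~\eqref{eq:main1}. Applying Lemma~\ref{lem:mult} to the first term in~\eqref{eq:pointwise} shows that
\[
\E_H[(\#\Sel_\ell(E))^\kappa]\ll1+(\log H)^{\beta(\kappa)}.
\]
Finally, Lemma~\ref{lem:mult} and~\eqref{eq:tau} give $\E_H[\tau(E)^\kappa]\asymp(\log H)^{\beta(\kappa)}$. Together with $\#\Sel_\ell(E)\geq\ell^{-1}\max\{1,\tau(E)\}$, this proves~\eqref{eq:main2}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:three}]
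The assertions about moments and averages follow from~\eqref{eq:main2}. As $\beta(1/2)<0$ when $\ell=3$, we have $\PP_H[\tau>1]\leq\E_H[\tau^{1/2}]\to0$. For the curves with $\tau\leq1$, the tail bound follows from~\eqref{eq:main1} and Markov's inequality.
\end{proof}

\section{Gaussian Selmer ranks for curves with a point of order two}\label{s:EK}

From now on $\ell=2$. Klagsbrun and Lemke Oliver~\cite{KLO} proved that $\log_2\tau(E)$ is asymptotically normal with mean $0$, and deduced that for each fixed $r$ at least half of the curves have $2$-Selmer rank at least $r$. They used a differently shaped box; the naive height is treated in~\cite{CV}. These results bound the Selmer rank only from below, and they give no information on it for the half of the curves with $\tau<1$. As for the Mordell--Weil rank, the work of Bhargava and Ho~\cite{BH} bounds the average of $3^{\rank E(\Q)}$. Theorem~\ref{thm:main} gives the limit law of the Selmer rank and bounds every exponential moment of the Mordell--Weil rank.

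\begin{theorem}\label{thm:EK}
Let $\ell=2$.
\begin{enumerate}
\item For every $K>0$ we have $\E_H[\exp(K\rank E(\Q))]\ll_K1$.
\item Let $X$ denote either $\dim\Sel_2(E)$ or $\dim\Sha(E)[2]$, and let $Z$ be a standard normal random variable. As $H\to\infty$, the quotient $X/\sqrt{2\log\log H}$ converges to $\max\{0,Z\}$ in law and with all moments.
\item We have $\lim_{r\to\infty}\limsup_{H\to\infty}\PP_H[\dim\Sel_2(E)\geq r]=1/2$.
\end{enumerate}
\end{theorem}

Taking the first moment in (2) gives the following.

\begin{corollary}
The averages of $\dim\Sel_2(E)$ and of $\dim\Sha(E)[2]$ over $\mathcal F(H)$ are both asymptotic to $\sqrt{(\log\log H)/\pi}$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:EK}}

The isogenous curve is $E'=E_{-2a,m}$. The map $(a,b)\mapsto(-2a,m)$ injects $\mathcal F(H)$ into $\mathcal F(5H)$, and $\tau(E')=1/\tau(E)$. The two curves have the same rank and one of them has $\tau\leq1$. Hence
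\[
2^{\rank E(\Q)}\leq\frac{\#\Sel_2(E)}{\max\{1,\tau(E)\}}+\frac{\#\Sel_2(E')}{\max\{1,\tau(E')\}},
\]
and (1) follows from~\eqref{eq:main1}.

We have $\dim\Sha(E)[2]=\dim\Sel_2(E)-\rank E(\Q)+O(1)$. By (1),~\eqref{eq:main1},~\eqref{eq:tau} and Lemma~\ref{lem:mult}, both choices of $X$ therefore satisfy
\begin{equation}\label{eq:close}
\E_H\big[\,|X-\max\{0,t\}|^j\,\big]\ll_j1\qquad\text{for all }j\geq1.
\end{equation}
So (2) and (3) follow once we know that every moment of $t/\sqrt{2\log\log H}$ converges to the corresponding moment of $Z$.

This is the argument of Billingsley~\cite{Bi}, as used in~\cite{KLO,CV}. Write $t=\sum_{p\geq5}t_p$, where $t_p\in\{0,\pm1\}$ depends only on $(a,b)\bmod p^2$. The function $t_p$ has mean $0$ and variance $2/p+O(p^{-2})$. Discarding the primes above $z=H^{1/\log\log\log H}$ changes $t$ by $O(\log\log\log H)$. By~\eqref{eq:periodic}, the $j$-th moment of $\sum_{p\leq z}t_p$ differs by $O(z^{5j}H^{-1/2})=o(1)$ from that of a sum of independent random variables with the same individual laws. These variables are bounded and centred, and their sum has variance $(2+o(1))\log\log H$. After normalisation, its moments therefore tend to those of $Z$. \qed

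\end{document}
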